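\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\vspace{0.2in}\centerline{\textbf{#1}}\vspace{0.1in}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\begin{document}

\title{On Madelung Systems in Nonlinear Optics.\\ A Classification of Reciprocal Invariance at All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reciprocal transformations between 1+1-dimensional Madelung systems of nonlinear optics are classified, with dependence on derivatives of any finite order allowed. For the eikonal system with any law other than that of K\'arm\'an-Tsien, each one is composed of a Laplace transformation, a derivative-free reciprocal transformation and a superposition in the hodograph plane. The Laplace factor never occurs in a focusing medium. In a defocusing medium it occurs precisely for the laws generated by an affine Toda lattice of type $C^{(1)}_j$. For every $j\geq1$, there are pairs of laws linked by a reciprocal transformation of order $j+1$ and by none of lower order.

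When the de Broglie-Bohm potential is retained, or more generally in the presence of a positive capillarity, the two-parameter class of Rogers and Malomed is shown to exhaust the reciprocal transformations of all orders, up to scalings and Galilean boosts.
\end{abstract}

\section{Introduction}

Reciprocal transformations replace the independent variables of a system by the potentials of two of its conservation laws. They have a long history in gasdynamics (see \cite{r68,mr21}). Rogers and Malomed \cite{rm18} applied them to the eikonal Madelung system used by Tatarinova and Garcia \cite{tg08} to describe self-focusing. They found a two-parameter class which leaves the system invariant up to a change in the refractive index law. A corresponding invariance of the Korteweg capillarity system, which contains the paraxial Madelung system of Wagner \textit{et al} \cite{whm68}, is due to Rogers and Schief \cite{rs14}. These works exhibit particular transformations and do not determine what others exist.

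For transformations whose coefficients contain no derivatives, Ferapontov \cite{f89,f91} constructed a complete set of reciprocal invariants of two-component hyperbolic systems (see also \cite{frs98} and \cite[\S6]{f97b}). He also lifted the classical Laplace transformations to such systems and studied their periodic sequences \cite{f97a}. The factorisation of \emph{linear} differential substitutions between hyperbolic equations was established by Shemyakova \cite{s13}.

Here, the equivalence problem is solved with no restriction on the differential order of the transformation and no assumption of linearity. Theorem 1 gives all reciprocal transformations of the eikonal system. Theorems 2 and 3 determine the model laws which they connect. In particular, the invariants of \cite{f89} remain complete at all orders for focusing media, but cease to be invariants for an explicit family of defocusing media. Theorem 4 gives all reciprocal transformations of the dispersive system. The derivative-free factor in Theorem 1 is the specialisation of Ferapontov's theory to the present system. The new results are the completeness at all orders, the Toda criterion with its equivalences of unbounded order, and Theorem 4.

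\section{The Madelung Systems. Reciprocal Transformations}

With $\Psi=I^{1/2}e^{i\Phi/2}$ and $v=\Phi_x$, the NLS equation
\begin{equation}\label{nls}
i\Psi_z+\Psi_{xx}+\tfrac12 n(I)\Psi=s\,\frac{|\Psi|_{xx}}{|\Psi|}\,\Psi
\end{equation}
becomes
\begin{equation}\label{mad}
I_z+(Iv)_x=0\ ,\qquad v_z+vv_x-\left[\,n(I)+KI_{xx}+\tfrac12K'I_x^2\,\right]_x=0\ ,
\end{equation}
with $K=(1-s)/I$. The \emph{eikonal system} is the case $K=0$, while $s=3/4$ gives the system of \cite{whm68}. For general $K(I)>0$, \eqref{mad} is the Korteweg capillarity system. Throughout,
\begin{equation}\label{lag}
\tau=1/I\ ,\qquad dp=-I\,dn\ ,\qquad dX=I\,dx-Iv\,dz\ ,
\end{equation}
so that $dx=\tau\,dX+v\,dz$. The transformations of \cite{rm18} are
\begin{equation}\label{rm}
I^*=\frac{\epsilon I}{1+\delta I}\ ,\quad v^*=v\ ,\quad dx^*=dx+\delta\,dX\ ,\quad dz^*=dz\ ,\quad dn^*=(1+\delta I)\,dn\ .
\end{equation}

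A \emph{differential function} is an analytic function of $I$, $v$ and finitely many of their $x$-derivatives. Total derivatives are denoted by $D$, and $z$-derivatives are eliminated by means of \eqref{mad}. A \emph{reciprocal transformation} is a set of relations
\begin{equation}\label{def}
I^*=F\ ,\quad v^*=G\ ,\quad dx^*=a_{11}dx+a_{12}dz\ ,\quad dz^*=a_{21}dx+a_{22}dz\ ,
\end{equation}
where $F,G,a_{ik}$ are real differential functions and $\det(a_{ik})\neq0$. The two forms are required to be closed on solutions. Solutions must be taken to solutions of a second system of type \eqref{mad}, and there must be an inverse of the same kind. The \emph{order} is that of the highest derivative in $F,G,a_{ik}$. Thus, \eqref{rm} has order zero.

All laws are assumed analytic, and all statements are local and made at generic points. Calculations take place in the field $\mathcal F$ of quotients of complex-valued differential functions. By invertibility, the two systems have the same field $\mathcal F$, and $D_{x^*},D_{z^*}$ span the same plane over $\mathcal F$ as $D_x,D_z$.

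\section{Hodograph Reduction. The Laplace Sequence}

In Sections 3--5, $K=0$ and $n'\neq0$. Put $\sigma=\iota=1$ in a defocusing medium ($n'<0$), and $\sigma=-1$, $\iota=i$ in a focusing medium ($n'>0$). Introduce
\begin{equation}\label{wc}
w=\int(|n'|/I)^{1/2}dI\ ,\qquad c=(I^3|n'|)^{1/2}\ ,\qquad U(w)=-\frac{1}{2c}\frac{dc}{dw}\ .
\end{equation}
Then $d\tau=-dw/c$ and $dp=\sigma c\,dw$. A law is accordingly specified by $\sigma$, a positive function $c(w)$ and a constant of integration in $\tau$. The case $U\equiv0$ is the K\'arm\'an-Tsien law $n\sim I^{-2}$, whose general solution is given in \cite{rm18} for the defocusing sign.

In the variables $X,z$ the system reads $w_z+cv_X=0$, $v_z+\sigma cw_X=0$. Set
\[
\xi=\frac{w+\iota v}{2}\ ,\quad \eta=\frac{w-\iota v}{2}\ ,\quad
\psi_1=-\frac{\iota}{2c^{1/2}\xi_X}\ ,\quad \psi_0=\frac{\iota}{2c^{1/2}\eta_X}\ .
\]
The system is then equivalent to
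\begin{equation}\label{forms}
c\,dz-\iota\,dX=2c^{1/2}\psi_1\,d\xi\ ,\qquad c\,dz+\iota\,dX=2c^{1/2}\psi_0\,d\eta\ .
\end{equation}
With $\xi,\eta$ as independent variables, the conditions that $dz$ and $dX$ be closed become
\begin{equation}\label{dirac}
D_\xi\psi_0=U\psi_1\ ,\qquad D_\eta\psi_1=U\psi_0\ .
\end{equation}
Conversely, a solution of \eqref{dirac} with $\psi_0\psi_1\ne0$ yields a solution of the eikonal system via \eqref{forms}. In the focusing case, $\eta=\bar\xi$ and $\psi_0=\bar\psi_1$. The \emph{reflection} $(x,v)\to(-x,-v)$ interchanges $\xi$ with $\eta$ and $\psi_0$ with $\psi_1$.

\head{The Laplace Sequence}

The classical Laplace cascade \cite{d15} is now applied to \eqref{dirac}. With primes denoting $d/dw$, put
\begin{equation}\label{hm}
h_0=U^2\ ,\quad \alpha_1=\frac{U'}{U}\ ,\quad h_m=h_{m-1}-\alpha_m'\ ,\quad \alpha_{m+1}=\alpha_m+\frac{h_m'}{h_m}\quad(m\geq1)\ .
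\end{equation}
Let $N\leq\infty$ be the least $m\geq 0$ with $h_m\equiv0$. For $m>N$ put $h_m=\alpha_m=0$, and in all cases put $h_{-m}=h_m$. Then
\begin{equation}\label{toda}
(\ln|h_m|)''=2h_m-h_{m+1}-h_{m-1}\ ,\qquad |m|<N\ .
\end{equation}
For $m\geq1$ define
\begin{equation}\label{chain}
\psi_{m+1}=(D_\xi-\alpha_m)\psi_m\ ,\qquad \psi_{-m}=(D_\eta-\alpha_m)\psi_{1-m}\ .
\end{equation}
Induction on $m$ gives $D_\eta\psi_{m+1}=h_m\psi_m$ and $D_\xi\psi_{-m}=h_m\psi_{1-m}$ for $m\geq1$. Hence, for every integer $m$,
\begin{equation}\label{AB}
D_\xi\psi_m=A_m\psi_{m+1}+(\cdot)\,\psi_m\ ,\qquad D_\eta\psi_{m+1}=B_m\psi_m+(\cdot)\,\psi_{m+1}\ ,
\end{equation}
where $(\cdot)$ denotes a function of $w$. Here, $(A_m,B_m)$ is $(1,h_m)$, $(U,U)$ or $(h_m,1)$ according as $m$ is positive, zero or negative. In particular,
\[
A_mB_m=h_m\ ,\qquad A_m\neq0\iff m>-N\ ,\qquad B_m\neq0\iff m<N\ .
\]
For $m\geq1$, the highest derivative in $\psi_m$ is $\partial_x^m\xi$ and that in $\psi_{1-m}$ is $\partial_x^m\eta$. Thus, $\xi,\eta$ and the $\psi_m$ may be used as independent coordinates in place of $I,v$ and their $x$-derivatives.

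The \emph{hodograph metric} of a law, and its curvature, are
\begin{equation}\label{metric}
4h_0\,d\xi\,d\eta=U^2(dw^2-\sigma\,dv^2)\ ,\qquad \Gamma=-\frac{(\ln|h_0|)''}{2h_0}\ .
\end{equation}
Up to a constant factor, this metric is the symmetric reciprocal invariant of \cite{f89}. The same formula gives the curvature of $4h_j\,d\xi\,d\eta$, referred to below as the curvature of $h_j$.

\begin{lemma}
Let $1\leq j<N$ and $h_{j+1}\equiv h_{j-1}$. Then $N=\infty$ and the sequence $h_m$ has period $2j$. If, in addition, $h_0$ or $h_j$ has constant curvature, then that curvature is zero and all the $h_m$ coincide.
\end{lemma}

Indeed, \eqref{toda} gives $h_{j+l}=h_{j-l}$ by induction on $l$. Together with $h_{-m}=h_m$, this shows at each step that the new term is one of $h_0,\dots,h_j$, and so is non-zero. Periodicity follows. If $h_0$ has constant curvature $\Gamma$, then \eqref{toda} gives $h_l=(1+\Gamma l^2)h_0$, and $h_{j+1}=h_{j-1}$ forces $\Gamma=0$. The argument for $h_j$ is the same with the roles of $0$ and $j$ exchanged. \hfill$\square$

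\section{Reciprocal Invariance of the Eikonal System}

It is assumed in this section and the next that $U\not\equiv0$. Three kinds of reciprocal transformation are first set down.

\head{Three Classes of Transformations}

\textbf{Isometric transformations.} Let $\sigma^*=\sigma$, and let $\xi^*=R(\xi)$, $\eta^*=S(\eta)$ be a local isometry of hodograph metrics, so that
\begin{equation}\label{iso}
U^2=R'S'U^{*2}\ .
\end{equation}
In the focusing case, $S$ is the conjugate of $R$. For a real constant $\chi\neq0$ put
\begin{equation}\label{mu}
\mu_1=\chi\,(\pm R')^{-1/2}\ ,\qquad \mu_0=R'U^*\mu_1/U\ .
\end{equation}
The sign is that of $R'$ in the defocusing case and that of $U/U^*$ in the focusing case. Then $S'\mu_0^2=R'\mu_1^2$ is constant, so that $\mu_0$ depends on $\eta$ alone. Moreover, $\mu_0,\mu_1$ are real in the first case and conjugate in the second. It follows that $\psi_k^*=\mu_k\psi_k$, $k=0,1$, solves the starred system \eqref{dirac}. By \eqref{forms}, this is the order-zero transformation
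\begin{equation}\label{T0}
\begin{aligned}
c^*dz^*-\iota\,dX^*&=(c^*/c)^{1/2}\mu_1R'\,(c\,dz-\iota\,dX)\ ,\\
c^*dz^*+\iota\,dX^*&=(c^*/c)^{1/2}\mu_0S'\,(c\,dz+\iota\,dX)\ .
\end{aligned}
\end{equation}

\textbf{Laplace transformations.} An integer $j\geq1$ is termed \emph{admissible} if the medium is defocusing and
\begin{equation}\label{adm}
j<N\ ,\qquad h_{j+1}\equiv h_{j-1}\ ,\qquad h_j>0\ .
\end{equation}
Put $Q=Uh_1\cdots h_{j-1}$, so that $\alpha_j=Q'/Q$. By \eqref{hm},
\begin{equation}\label{Pi}
(\ln|h_jQ^2|)''=\alpha_j'+\alpha_{j+1}'=h_{j-1}-h_{j+1}\ .
\end{equation}
For admissible $j$, therefore, $h_jQ^2=C^2e^{2\lambda w}$ with real constants $C,\lambda$. Define $\mathbb L_j$ by keeping $\xi,\eta$ fixed and setting
\begin{equation}\label{Lj}
\hat U=\frac{Ce^{\lambda w}}{Q}\ ,\qquad \hat\psi_0=\frac{Ce^{\lambda\eta}}{Q}\,\psi_j\ ,\qquad \hat\psi_1=e^{-\lambda\xi}\,\psi_{j+1}\ .
\end{equation}
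The relations $D_\xi(\psi_j/Q)=\psi_{j+1}/Q$ and $D_\eta\psi_{j+1}=h_j\psi_j$ show that \eqref{dirac} holds in the hatted variables, with $\hat U^2=h_j$. The map is invertible, since $\psi_{j-1},\dots,\psi_0$ are recovered from $\psi_j$ by application of $D_\eta$. Via \eqref{forms}, it is a reciprocal transformation to a defocusing law with $\hat c=\exp(-2\int\hat U\,dw)$. By convention, $j=0$ is always admissible and $\mathbb L_0$ is the identity.

\textbf{Superpositions.} A fixed solution $(\varphi_0,\varphi_1)(\xi,\eta)$ of \eqref{dirac} may be added to $(\psi_0,\psi_1)$. This amounts to $x\to x+x^\circ(I,v)$, $z\to z+z^\circ(I,v)$, where $x^\circ,z^\circ$ solve the hodograph equations. It leaves the law unchanged and, unless trivial, has order one.

\head{The Classification}

\begin{theorem}
Every reciprocal transformation of finite order from the eikonal system with law $n$ to that with law $n^*$ is, up to reflections of the two systems, the composition of
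\begin{itemize}
\item[(i)] a transformation $\mathbb L_j$ with $j$ admissible,
\item[(ii)] an isometric transformation \eqref{T0}, and
\item[(iii)] a superposition.
\end{itemize}
Its order is $j+1$ if $j\geq1$, and is at most one if $j=0$. In particular, $\sigma^*=\sigma$, and in a focusing medium $j=0$.
\end{theorem}

The proof uses contact forms adapted to the Laplace sequence, as in Anderson and Kamran \cite{ak97}. Let $\Theta$ be the $\mathcal F$-space of 1-forms which annihilate $D_x$ and $D_z$. It is common to the two systems and has the basis
\[
\theta_m=d\psi_m-(D_\xi\psi_m)\,d\xi-(D_\eta\psi_m)\,d\eta\ ,\qquad m\in\mathbb Z\ .
\]
Total derivatives act on $\Theta$ as Lie derivatives, with $(fD)\theta=f(D\theta)$ for $f\in\mathcal F$. The $\theta_m$ obey the same relations \eqref{AB} as the $\psi_m$.

For $\theta\neq0$, let $\tp\theta$ and $\bt\theta$ be the largest and smallest indices in its expansion. Let $\Theta_+$ be spanned by the $\theta_m$ with $m>N$, and $\Theta_-$ by those with $m\leq-N$. Both are zero if $N=\infty$. By \eqref{AB}, $D_\eta$ never raises $\tp$ and $D_\xi$ never lowers $\bt$, while
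\begin{equation}\label{rule}
\tp D_\xi\theta=\tp\theta+1\quad(\theta\notin\Theta_-)\ ,\qquad \bt D_\eta\theta=\bt\theta-1\quad(\theta\notin\Theta_+)\ .
\end{equation}

\textit{Step 1: the characteristics are preserved.} Write $D_{\xi^*}=aD_\xi+bD_\eta$ and $D_{\eta^*}=a'D_\xi+b'D_\eta$. The $\theta^*_m$ span $\Theta$, so one of them, say $\theta$, lies outside $\Theta_-$. By the starred relations \eqref{AB}, $D_{\eta^*}D_{\xi^*}\theta$ is a combination of $\theta$, $D_{\xi^*}\theta$ and $D_{\eta^*}\theta$. Its top index is thus at most $\tp\theta+1$. If $aa'\neq0$, however, \eqref{rule} shows this index to be $\tp\theta+2$. Hence $aa'=0$, and likewise $bb'=0$.

After a reflection, therefore, $D_{\xi^*}$ is a multiple of $D_\xi$ and $D_{\eta^*}$ is a multiple of $D_\eta$. These directions are real exactly when $\sigma=1$, whence $\sigma^*=\sigma$.

\textit{Step 2: the Laplace sequence is shifted.} The forms $\theta_m$, $m\leq-N$, are annihilated by $D_\xi$. In view of \eqref{rule}, $\Theta_-$ consists precisely of those $\theta$ whose iterated $D_\xi$-derivatives span a finite-dimensional space. This property is unaffected when $D_\xi$ is multiplied by a function. Thus $\Theta_-^*=\Theta_-$, and similarly $\Theta_+^*=\Theta_+$. Since $\Theta_+\oplus\Theta_-$ has codimension $2N$, it follows that $N^*=N\geq 1$. In particular, $U^*\not\equiv0$.

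Put $j=\tp\theta_0^*$ and $j'=\bt\theta_0^*\leq j$. The starred relations \eqref{AB} and the rule \eqref{rule} give
\[
\tp\theta_m^*=j+m\quad(m>-N)\ ,\qquad \bt\theta_m^*=j'+m\quad(m\leq N)\ .
\]
The remaining $\theta_m^*$ lie in $\Theta_-$ and $\Theta_+$ respectively, and so cannot affect these extreme indices. Now expand $\theta_0$, which lies in neither subspace, in the starred basis. If $l$ and $l'\leq l$ are its largest and smallest starred indices, then $j+l=0=j'+l'$. Hence $j'=j$, and
\begin{equation}\label{shift}
\theta_0^*=\mu_0\theta_j\ ,\qquad \theta_1^*=\mu_1\theta_{j+1}\ ,\qquad |j|<N\ ,
\end{equation}
for some non-zero $\mu_0,\mu_1\in\mathcal F$. In a focusing medium, conjugation takes $\theta_m$ to $\theta_{1-m}$ and $\theta_0^*$ to $\theta_1^*$. Then $1-j=j+1$, so that $j=0$. In general, reflection of both systems changes the sign of $j$, and it may be assumed that $j\geq0$.

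\textit{Step 3: the Riemann invariants are only reparametrised.} By Step 1, $D_\eta\xi^*=D_\xi\eta^*=0$. Insertion of \eqref{shift} in the starred equations \eqref{dirac} for $\theta_0^*,\theta_1^*$ yields
\begin{equation}\label{rel}
\mu_0A_j=(D_\xi\xi^*)\,U^*\mu_1\ ,\qquad \mu_1B_j=(D_\eta\eta^*)\,U^*\mu_0\ ,
\end{equation}
whence
\begin{equation}\label{key}
h_j(w)=U^*(\xi^*+\eta^*)^2\,(D_\xi\xi^*)(D_\eta\eta^*)\ .
\end{equation}
If the lowest coordinate $\psi_m$ in $\xi^*$ had $m\leq N$, then $D_\eta\xi^*$ would depend on $\psi_{m-1}$. Thus $\xi^*$ depends only on $\xi$ and the $\psi_m$ with $m>N$. Likewise, $\eta^*$ depends only on $\eta$ and the $\psi_m$ with $m\leq-N$.

Suppose that $\xi^*$ did depend on some $\psi_m$, with $m$ maximal. Then $D_\xi\xi^*$ would depend on $\psi_{m+1}$, while no other factor in \eqref{key} does. This is impossible, since $h_j\neq0$. The same argument applies to $\eta^*$. Accordingly,
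\begin{equation}\label{RS}
\xi^*=R(\xi)\ ,\qquad \eta^*=S(\eta)\ ,\qquad h_j=R'S'U^{*2}\ .
\end{equation}

\textit{Step 4: the transformation is affine.} It now follows that $\theta_k^*=\sum_m(\partial\psi_k^*/\partial\psi_m)\,\theta_m$. By \eqref{shift}, $\psi_0^*$ depends only on $\xi,\eta,\psi_j$, and $\psi_1^*$ only on $\xi,\eta,\psi_{j+1}$. The same is then true of $\mu_0$ and $\mu_1$ respectively. The first relation in \eqref{rel} forces both to depend on $\xi,\eta$ alone, so that
\begin{equation}\label{aff}
\psi_0^*=\mu_0\psi_j+\varphi_0(\xi,\eta)\ ,\qquad \psi_1^*=\mu_1\psi_{j+1}+\varphi_1(\xi,\eta)\ .
\end{equation}
The linear part solves the starred system \eqref{dirac}, because the forms \eqref{shift} do. Hence $(\varphi_0,\varphi_1)$ solves it too, and may be removed by a superposition.

\textit{Step 5: the linear part.} Let $j=0$. Then \eqref{dirac} requires $\mu_0=\mu_0(\eta)$ and $\mu_1=\mu_1(\xi)$. The relations \eqref{rel} give $R'\mu_1^2=S'\mu_0^2$, and each side must be constant. With the reality conditions, this yields \eqref{iso} and \eqref{mu}.

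Let $j\geq1$. Then $\mu_0Q$ depends only on $\eta$ and $\mu_1$ only on $\xi$, while \eqref{rel} gives
\[
h_jQ^2=\frac{S'(\mu_0Q)^2}{R'\mu_1^2}\ .
\]
This is a function of $\xi$ times a function of $\eta$. By \eqref{Pi}, $h_{j+1}=h_{j-1}$.

It remains to show that $h_j>0$. If $h_j$ has constant curvature, then $h_j=h_0>0$ by the Lemma. Otherwise, equality of the curvatures in \eqref{RS} makes $w^*=R+S$ a function of $w=\xi+\eta$. Then $R'=S'$ is constant, and \eqref{RS} gives $h_j>0$. Thus $j$ is admissible, and composition with $\mathbb L_j^{-1}$ reduces matters to the case $j=0$.

Finally, $\psi_{j+1}$ contains $\partial_x^{j+1}\xi$, so the statement on the order follows from \eqref{aff} and \eqref{forms}. \hfill$\square$

\section{Model Optical Laws}

Theorem 1 reduces reciprocal equivalence to a comparison of hodograph metrics. The isometric case is treated first.

\begin{theorem}
(a) If $\Gamma$ is not constant, the transformations of order zero are, up to reflection, given by $w^*=aw+b$, $v^*=av+b'$ together with one of
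\begin{align}
&c^*=\epsilon c\ ,&&dX^*=\epsilon\chi\,dX\ ,&&dz^*=\chi\,dz\ ,&&\tau^*=(a\tau+\delta)/\epsilon\ ,\label{fam1}\\
&c^*=\epsilon/c\ ,&&dX^*=\sigma\epsilon\chi\,dz\ ,&&dz^*=\chi\,dX\ ,&&\tau^*=(\delta-\sigma ap)/\epsilon\ ,\label{fam2}
\end{align}
where $a,b,b',\delta,\epsilon,\chi$ are real constants with $a\chi\neq0$ and $\epsilon>0$.

(b) The curvature is constant exactly for the following $c(w)$, up to a constant factor and an affine change of $w$. Here $k\neq0$ is real.
\[
\begin{array}{l|l}
\Gamma=-4/k^2 & w^k\ ,\quad \tanh^k(w/2)\ ,\quad \tan^k(w/2)\\[3pt]
\Gamma=0 & e^w\ ,\quad \exp(\pm e^w)\\[3pt]
\Gamma=4/k^2 & \exp(k\arctan\sinh w)
\end{array}
\]
Each such law is reciprocally equivalent, at any order, to those laws and only those which have the same $\sigma$ and $\Gamma$.
\end{theorem}

In case (a), $R'=S'=a$ is constant, as in Step 5. Then \eqref{iso} reads $aU^*=\pm U$, so that $c^*=\epsilon c^{\pm1}$ and $\mu_0=\pm\mu_1$. The relations \eqref{T0} and $d\tau^*=-dw^*/c^*$ give \eqref{fam1} and \eqref{fam2}, after renaming $\chi$.

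In case (b), $f=1/U$ satisfies $ff''-f'^2=\Gamma$. Differentiation shows that $f''/f$ is constant. Up to a constant factor and an affine change of $w$, $f$ is therefore one of $1$, $w$, $e^{-w}$, $\sinh w$, $\cosh w$, $\sin w$. The table results from $c=\exp(-2\int dw/f)$. Two metrics of the same signature and constant curvature are locally isometric, and by the Lemma no $\mathbb L_j$ leads to a different metric. \hfill$\square$

\vspace{0.1in}
The class \eqref{rm} is \eqref{fam1} with $a=\chi=1$ and $b'=0$, while \eqref{fam2} is the familiar interchange of the Lagrangian variables. The power law $n\sim I^m$ has $c\sim |w|^k$ with $k=1+2/m$. The logarithmic law, which supports gaussons in \eqref{nls}, has $\Gamma=0$. The laws reciprocally equivalent to a Kerr medium are thus exactly those of the same $\sigma$ in the first row of the table with $k=\pm3$.

For laws of constant curvature, \eqref{T0} also provides a three-parameter group of isometries which preserve the law itself (cf.\ the autotransformations of \cite{f91}). In the Kerr case $n=\nu I$, the isometries act on $v\pm w/\iota$ as real M\"obius maps. With
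\[
a_1a_4-a_2a_3=1\ ,\qquad E=a_3v+a_4\ ,\qquad \Delta=E^2+4\nu a_3^2I>0\ ,
\]
the relations \eqref{T0} become
\begin{equation}\label{kerr}
\begin{gathered}
I^*=\frac{I}{\Delta^2}\ ,\qquad v^*=\frac{(a_1v+a_2)E+4\nu a_1a_3I}{\Delta}\ ,\qquad n^*=\nu I^*\ ,\\
dz^*=\Delta^{1/2}\left[\,2a_3\,dx+(a_4-a_3v)\,dz\,\right]\ ,\qquad
dX^*=\Delta^{-5/2}\left[\,E\,dX-2\nu a_3I^2dz\,\right]\ .
\end{gathered}
\end{equation}

\head{Toda Laws}

The laws with transformations of higher order are governed by the system
\begin{equation}\label{Cj}
\begin{gathered}
(\ln|h_0|)''=2(h_0-h_1)\ ,\qquad (\ln|h_j|)''=2(h_j-h_{j-1})\ ,\\
(\ln|h_m|)''=2h_m-h_{m+1}-h_{m-1}\qquad(0<m<j)\ .
\end{gathered}
\end{equation}
This is the affine Toda lattice of type $C_j^{(1)}$ \cite{b76}. For $j=1$ it reduces to a sinh-Gordon type equation, as for the Laplace sequences of period two in \cite{f97a}.

\begin{theorem}
(a) A law admits a reciprocal transformation of order greater than one if and only if it is defocusing and $U^2=h_0$ for a solution of \eqref{Cj} with some $j\geq1$. If $j$ is least, the hodograph metric of every equivalent law is locally isometric to $4h_0\,d\xi\,d\eta$ or to $4h_j\,d\xi\,d\eta$.

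(b) For every $j\geq1$, there are pairs of laws which are linked by a reciprocal transformation of order $j+1$ and by none of lower order.
\end{theorem}

The system \eqref{Cj} is just \eqref{toda} with $h_{-1}=h_1$ and $h_{j+1}=h_{j-1}$. It is therefore necessary, by Theorem 1. It is sufficient because the Lemma gives $h_{2j}=h_0>0$ and $h_{2j+1}=h_{2j-1}$, so that $2j$ is admissible. By the Lemma again, $h_{l+1}=h_{l-1}$ holds exactly when $2l$ is a period. Such $l$ are the multiples of the least positive one, $j$, and then $h_l$ is $h_0$ or $h_j$. This proves (a).

For (b), solve \eqref{Cj} with initial values $h_0,\dots,h_j$ which are positive and distinct. Choose the initial derivatives so that
\[
\Pi=h_0h_1^2\cdots h_{j-1}^2h_j=C^2e^{2\lambda w}
\]
has $\lambda\neq0$, and put $U=h_0^{1/2}$. Distinctness excludes a period less than $2j$. By the Lemma, it also excludes constant curvature. The transformation $\mathbb L_j$ has order $j+1$ and leads to a law with $\hat U^2=h_j$.

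By Theorem 1, a transformation of lower order between these two laws would have no Laplace factor. It would then give an isometry, and hence $h_0(w)=a^2h_j(aw+b)$ for constants $a,b$. The equations \eqref{Cj} then yield, in turn, $h_m(w)=a^2h_{j-m}(aw+b)$ for $0\leq m\leq j$. Thus $\Pi(w)=a^{4j}\Pi(aw+b)$. Since $\lambda\neq0$, this forces $a=1$ and $b=0$. But then $h_0=h_j$, which is a contradiction. \hfill$\square$

\vspace{0.1in}
An elementary instance with $j=1$ is provided by $c=\cosh^2w$, $w>0$. Here $h_0=\tanh^2w$, $h_1=\coth^2w$ and $\hat c=\sinh^2w$. With $\tau=1-\tanh w$ and $\hat\tau=\coth w-1$, the two laws are
\begin{equation}\label{exlaw}
\frac{dn}{dI}=-\frac{I}{(2I-1)^2}\quad(I>1)\ ,\qquad \frac{d\hat n}{d\hat I}=-\frac{\hat I}{(2\hat I+1)^2}\quad(\hat I>0)\ .
\end{equation}
Integration of \eqref{forms} for \eqref{Lj} gives
\[
\hat z=z+z_\xi\coth w\ ,\qquad \hat X=z-X-z_\xi\sinh w\cosh w\ .
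\]
These may be checked directly from $X_\xi=-cz_\xi$, $X_\eta=cz_\eta$ and $z_{\xi\eta}=-(z_\xi+z_\eta)\tanh w$. In the original variables,
\begin{equation}\label{ex}
\boxed{\ \hat I=I-1\ ,\quad \hat v=v\ ,\quad \hat z=z-\frac{2I-1}{I-1}\,\zeta\ ,\quad \hat X=z-X+(I-1)\,\zeta\ }
\end{equation}
where $\zeta=(2I-1)/[\,I_x+(2I-1)v_x\,]$ and $d\hat x=d\hat X/\hat I+\hat v\,d\hat z$. No derivative-free transformation links the laws \eqref{exlaw}. Indeed, Theorem 2(a) would require $\tanh^2w=a^2\coth^2(aw+b)$, and only the right-hand side has a real pole.

\section{The System with de Broglie-Bohm Potential}

Now let $K>0$, with $n$ arbitrary. This includes \eqref{nls} for all $s<1$. In the variables $X,z$, the system \eqref{mad} takes the standard form \cite{bdd06}
\begin{equation}\label{EK}
\tau_z=v_X\ ,\qquad v_z=-P_X\ ,\qquad P=p+\kappa\tau_{XX}+\tfrac12\kappa'\tau_X^2\ ,
\end{equation}
where $\kappa(\tau)=I^5K(I)$. The invariance of this class under transformations of type \eqref{rm} was found in \cite{rs14}. The following result shows that dispersion removes all the additional transformations of Sections 4 and 5.

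\begin{theorem}
The reciprocal transformations of any finite order between two systems \eqref{mad} with $K>0$ and $K^*>0$ are exactly
\begin{equation}\label{T4}
I^*=\frac{\epsilon I}{k_1+\delta I}\ ,\quad v^*=\gamma(k_1v+k_2)\ ,\quad dx^*=k_1dx+\delta\,dX+k_2\,dz\ ,\quad dz^*=\frac{dz}{\gamma}\ ,
\end{equation}
with constant parameters, $\epsilon\gamma k_1\neq0$, and with
\begin{equation}\label{laws4}
\kappa^*=\gamma^2\epsilon^4\kappa\ ,\qquad p^*=\gamma^2\epsilon k_1\,p+\text{const}\ .
\end{equation}
If both systems are of the NLS type \eqref{nls}, then $\delta=0$ and \eqref{T4} is a point transformation.
\end{theorem}

Under \eqref{T4}, $dX^*=\epsilon\,dX$, and substitution shows that \eqref{EK} is preserved exactly when \eqref{laws4} holds. For \eqref{nls}, $\kappa=(1-s)\tau^{-4}$. In that case \eqref{laws4} makes $\tau^*/\tau$ constant, so that $\delta=0$. It remains to prove that every transformation has the form \eqref{T4}.

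Put $q=\kappa^{1/2}$, $y=q\tau_X$ and $Z=y+iv$. A complex variable of this kind is used in \cite{bdd06}. Then $P=p+qy_X$ and $Z_z=-i(qZ_X)_X-ip_X$. At a generic point $y\neq0$, and $\tau,z$ may be taken as independent variables. The corresponding commuting total derivatives are
\[
D=(q/y)D_X\ ,\qquad T=D_z-v_XD\ .
\]
The quantities $\tau$, $Z_l=D^lZ$ and $\bar Z_l$, $l\geq0$, are independent coordinates. The \emph{level} of a function is the largest $l$ for which it depends on $Z_l$ or $\bar Z_l$. One has $T\tau=0$ and
\begin{equation}\label{TZ}
TZ_l=-i\Lambda Z_{l+2}+(\text{terms of level}\leq l+1)\ ,\qquad \Lambda=y^2/q>0\ .
\end{equation}
Thus, $D$ raises the level by exactly one and $T$ by exactly two.

\textit{Step 1: the variable $z$ is only rescaled.} Write $D^*=\alpha D+\beta T$ and $T^*=\beta'D+\gamma T$, with real coefficients. Let $M\geq1$ bound the levels of these coefficients and of $\tau^*,Z_0^*$. By invertibility, some $Z_l^*$ has level $m>M$. Take the least such $l$.

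If $\beta\neq0$, then $Z^*_{l+1}$ and $Z^*_{l+2}$ have levels $m+2$ and $m+4$. Every term in the starred relation \eqref{TZ} other than $\Lambda^*Z^*_{l+2}$ then has level at most $m+2$, which is impossible. Hence $\beta=0$. The condition $[D^*,T^*]=0$ now gives $D\gamma=0$, so that $\gamma$ is constant and $dz^*=dz/\gamma$. The reversal $(z,v)\to(-z,-v)$ belongs to \eqref{T4}, and so it may be assumed that $\gamma>0$.

\textit{Step 2: the level is preserved.} The 1-forms which annihilate $D$ make up a space common to the two systems. It has a basis consisting of
\[
\vartheta_l=dZ_l-Z_{l+1}\,d\tau\ ,\qquad l\geq0\ ,
\]
and their conjugates. Under Lie differentiation, $D\vartheta_l=\vartheta_{l+1}$ and $T\vartheta_l=-i\Lambda\vartheta_{l+2}+\cdots$, where dots denote basis forms of lower index. On this space $D^*$ acts as $\alpha D$ and, since $\gamma$ is constant, $T^*$ acts as $\beta'D+\gamma T$.

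Let $\vartheta_0^*=\mu\vartheta_m+\mu'\bar\vartheta_m+\cdots$ with $\mu,\mu'$ not both zero. Then
\[
\vartheta_l^*=\alpha^l(\mu\vartheta_{m+l}+\mu'\bar\vartheta_{m+l})+\cdots\ .
\]
Comparison of the terms of index $m+2$ in the starred equation for $T^*\vartheta_0^*$ yields
\[
\mu\,(\gamma\Lambda-\alpha^2\Lambda^*)=0\ ,\qquad \mu'(\gamma\Lambda+\alpha^2\Lambda^*)=0\ .
\]
By positivity,
\begin{equation}\label{symb}
\mu'=0\ ,\qquad \gamma\Lambda=\alpha^2\Lambda^*\ .
\end{equation}
The leading terms of $\vartheta_l^*$ and $\bar\vartheta_l^*$ are thus non-zero multiples of $\vartheta_{m+l}$ and $\bar\vartheta_{m+l}$. As $\vartheta_0$ must lie in the span of the starred forms, $m=0$. Hence $\vartheta_0^*=\mu\vartheta_0$.

\textit{Step 3: reduction to order zero.} Take the exterior derivative of the last relation. Since $d\vartheta_0=d\tau\wedge\vartheta_1$, and $\vartheta_1^*\equiv\alpha\mu\vartheta_1$ modulo $\vartheta_0$, one obtains
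\[
(\alpha\,d\tau^*-d\tau)\wedge\vartheta_1\wedge\vartheta_0=0\ .
\]
The real form $\alpha\,d\tau^*-d\tau$ lies in the span of $\vartheta_0,\vartheta_1$, and therefore also in that of $\bar\vartheta_0,\bar\vartheta_1$. It must vanish, so that $\tau^*=f(\tau)$ and $\alpha=1/f'$.

The relation $\vartheta_0^*=\mu\vartheta_0$ now shows that $Z^*$ is a function of $\tau$ and $Z$ which is holomorphic in $Z$. By \eqref{symb}, its real part $y^*$ is $y$ times a function of $\tau$. The Cauchy-Riemann equations then show that $v^*$ depends only on $\tau$ and $v$. Moreover, $D_{X^*}=(y^*/q^*)\,\alpha D=D_X/g$ with $g=g(\tau)$. Thus, the coefficient of $dX$ in $dX^*$ is $g(\tau)$.

\textit{Step 4: the conservation laws.} A function $g(\tau)$ is a conserved density only if $g'(\tau)v_X$ is a total $X$-derivative, that is, only if $g''=0$. This applies both to $dX^*$ and to $dx^*=\tau^*dX^*+v^*dz^*$, whose density is $fg$. Hence, with constant coefficients,
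\[
dX^*=(\epsilon+\epsilon_1\tau)\,dX+(\epsilon_1v+\epsilon_2)\,dz\ ,\qquad dx^*=(\delta+k_1\tau)\,dX+(k_1v+k_2)\,dz\ .
\]
It follows that $f=(\delta+k_1\tau)/g$ and
\[
gv^*=\gamma\,(b_0v+b_1\tau+b_2)\ ,\qquad b_0=k_1\epsilon-\delta\epsilon_1\ ,\qquad b_1=k_2\epsilon_1-k_1\epsilon_2\ ,
\]
where $b_2$ is constant, and $b_0\neq0$ because $f'\neq0$. The closed form $v^*dX^*-P^*dz^*$ has density $gv^*$. Its flux is then determined by \eqref{EK}, and
\[
v^*(\epsilon_1v+\epsilon_2)-P^*/\gamma=\gamma\,(b_1v-b_0P)+\text{const}\ .
\]
Here, $P$ and $P^*$ involve only $\tau$ and its $X$-derivatives. The coefficient of $v^2$ gives $\epsilon_1=0$. That of $v$ then gives $\gamma k_1\epsilon_2=-\gamma k_1\epsilon_2$, whence $\epsilon_2=0$. The transformation is therefore \eqref{T4}. \hfill$\square$

\section{Conclusion}

Here, the reciprocal invariance of \cite{rm18} has been placed within a classification at all differential orders. In the presence of a positive capillarity, it is the only reciprocal invariance beyond scalings and boosts. In the eikonal limit, further derivative-free transformations arise from isometries of the hodograph metric. Equivalences between laws which require derivatives arise only for the defocusing laws generated by the Toda lattice \eqref{Cj}, and their least order can be arbitrarily large.

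The classification concerns analytic, invertible transformations with no explicit dependence on $x$ or $z$. The K\'arm\'an-Tsien law has been shown to be equivalent to no other type of law, but its own transformations have not been listed. The resonant case $s>1$ of \eqref{nls} has not been treated. There, the conjugate forms $\vartheta_l,\bar\vartheta_l$ are replaced by two independent real families, and the argument of Step 2 in Section 6 no longer applies.

\end{document}
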